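\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\WW}{\mathcal W}

\begin{document}

\title[Rational approximation to pushdown numbers]
{Rational approximation to real numbers generated by pushdown automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamczewski and Cassaigne proved that no finite automaton generates the digits of a Liouville number. We extend their theorem to deterministic pushdown automata, and we bound the irrationality exponent by a double exponential in the size of the machine. This order of growth is attained. We also show that the theorem becomes false for general context-free sequences.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Hartmanis and Stearns \cite{HS}, a recurring question has been what the arithmetic of a real number can be when its digits are computed by a simple machine. The best understood machines are finite automata, which read the base-$k$ expansion of $n$ and return the $n$-th digit of the number. An irrational number obtained in this way is transcendental, by a theorem of Adamczewski and Bugeaud \cite{AB07}. It is not a Liouville number, as Shallit conjectured and Adamczewski and Cassaigne \cite{AC} proved.

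The second theorem has since been generalized by means of functional equations. The generating series of an automatic sequence is a Mahler function. Bell, Bugeaud and Coons \cite{BBC} showed that Mahler functions with rational coefficients take no Liouville value at the points $1/b$, and Adamczewski and Faverjon \cite{AF} have recently treated all Mahler functions at all algebraic points. However, a Mahler series whose coefficients lie in a finite set is automatic \cite{ABS}. Among sequences of digits, these results therefore apply directly only to the automatic ones.

Here we make the machine stronger by giving it a stack. It can then decide, for instance, whether the binary expansion of $n$ has as many zeros as ones, or whether it is a well-formed word of parentheses. Adamczewski, Cassaigne and Le Gonidec \cite{ACL} proved that irrational numbers generated by deterministic pushdown automata are transcendental. To our knowledge, it was not known whether they can be Liouville numbers. We prove that they cannot, and we determine how fast their irrationality exponent can grow with the size of the machine. The natural next statement, in which the machines are allowed to be nondeterministic, turns out to be false.

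\medskip

The results on rational approximation are stated in Section \ref{res}, and their consequence for Mahler's classification in Section \ref{class}. Section \ref{auto} contains the definitions and two standard lemmas. The upper bounds are proved in Section \ref{proofs}, and the two examples that show their limits are built in Section \ref{examples}. Section \ref{remarks} lists what we leave open.

\section{Main results}\label{res}

The irrationality exponent $\mu(\xi)$ of a real number $\xi$ is the supremum of the real numbers $\mu$ such that
$$0<\left|\xi-\frac pq\right|<\frac1{q^{\mu}}$$
holds for infinitely many fractions $p/q$. It equals $1$ when $\xi$ is rational, and the Liouville numbers are those for which it is infinite. The theorem of \cite{AC} states that $\mu(\xi)\le dk(k^m+1)$ when the digits of $\xi$ form a $k$-automatic sequence with an internal alphabet of $d$ letters and a kernel of $m$ elements.

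We use the deterministic pushdown automata of \cite{ACL}. They read $n$ from its most significant digit and may make silent moves. Their definition is recalled in Section \ref{auto}.

\begin{theo}\label{main}
No deterministic pushdown automaton generates the expansion of a Liouville number in an integer base.
\end{theo}

This follows from an explicit estimate. The \emph{size} of a machine with set of states $Q$ and stack alphabet $\Gamma$ is $s=|Q|^2|\Gamma|$.

\begin{theo}\label{bound}
Let $k,b\ge2$ be integers. Let $(a_n)_{n\ge1}$ be a sequence in $\{0,\ldots,b-1\}$ generated by a deterministic $k$-pushdown automaton of size $s$, and let $\xi=\sum_{n\ge1}a_nb^{-n}$. Then
$$\mu(\xi)\le k^{2^{27(s+1)}}.$$
Conversely, for all $k,b\ge2$ and $s\ge4$, there is such an automaton for which
$$\mu(\xi)\ge k^{2^{s-3}}.$$
\end{theo}

A sequence with values in a finite set is \emph{$k$-context-free} if, for every value $c$, the base-$k$ expansions of the integers $n$ with $a_n=c$ form a context-free language (see \cite{Moshe}). This is the nondeterministic counterpart of the class above. For a sequence of zeros and ones, it requires that a language and its complement be both context-free.

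\begin{theo}\label{counter}
For every $k\ge2$, there is a $k$-context-free sequence $(a_n)_{n\ge1}$ of zeros and ones such that $\sum_{n\ge1}a_nb^{-n}$ is a Liouville number for every integer $b\ge2$.
\end{theo}

\section{Pushdown numbers in Mahler's classification}\label{class}

Let $w_n(\xi)$ be the supremum of the real numbers $w$ such that $0<|P(\xi)|<H(P)^{-w}$ for infinitely many integer polynomials $P$ of degree at most $n$. Here $H(P)$ is the largest modulus of a coefficient of $P$. A transcendental number is a $U$-number if some $w_n(\xi)$ is infinite, an $S$-number if $w_n(\xi)=O(n)$, and a $T$-number otherwise. We refer to \cite{Bugeaud} for this classification.

Using the quantitative Subspace Theorem, Adamczewski and Bugeaud \cite{AB11} showed that automatic numbers are not $U$-numbers. The quantitative side of this method for pushdown automata is discussed in the last section of \cite{ACL}. The method needs to know in advance that the number is not a Liouville number, and Theorem \ref{main} supplies this.

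\begin{theo}\label{ST}
An irrational number $\xi$ generated by a deterministic pushdown automaton is an $S$-number or a $T$-number. More precisely, there is a constant $c=c(\xi)$ such that
$$w_n(\xi)\le\exp\bigl(c\,\log(4n)\log\log(4n)\bigr)\qquad(n\ge1).$$
\end{theo}

\section{Pushdown automata and their computations}\label{auto}

Let $\Sigma=\{0,\ldots,k-1\}$. For a word $W\in\Sigma^*$, we write $|W|$ for its length and $[W]$ for the integer that it represents in base $k$. Thus $[WX]=[W]k^{|X|}+[X]$. The empty word is $\varepsilon$, and $\WW$ is the set of nonempty words that do not begin with $0$.

A \emph{deterministic $k$-pushdown automaton} has a finite set of states $Q$, an initial state $\sigma_0$, and a finite stack alphabet $\Gamma$ containing a bottom symbol $\#$. A \emph{configuration} is a word $\sigma\alpha\in Q\Gamma^*$, the top of the stack being on the left. A \emph{mode} is an element of $Q\Gamma$. A configuration with nonempty stack can thus be written $m\alpha$, where $m$ is its mode.

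Each mode is either \emph{reading} or \emph{silent}. The transition function gives a configuration $\delta(m,d)$ for every $d\in\Sigma$ if $m$ is reading, and for $d=\varepsilon$ only if $m$ is silent. The corresponding move reads $d$ and changes $m\alpha$ into $\delta(m,d)\alpha$. We require that $\delta(m,d)$ have at most two stack symbols, that $\delta(\sigma\#,d)$ always end with $\#$, and that the initial mode $\sigma_0\#$ be reading. Machines that push longer words, as in \cite{ACL}, are brought to this form by adding states and silent moves.

On input $W\in\WW$, the machine starts from $\sigma_0\#$, reads $W$, and makes all remaining silent moves. We assume that it always stops. An output function, defined on modes, is applied to the final mode and gives the digit $a(W)=a_{[W]}$. The machine \emph{generates} the sequence $(a_n)_{n\ge1}$.

Until the end of Section \ref{proofs} we fix such a machine, of size $s$. It has at most $s$ modes. We put
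$$\ell=2^{s+1},\qquad\lambda=\ell^3,\qquad L=\ell^{26},$$
and note that $\ell\ge2(s+1)\ge4$ and $\ell\ge|Q|!$.

\bigskip

\noindent{\it Equivalent words}.
Two words $W,W'\in\WW$ are \emph{equivalent}, written $W\sim W'$, if $a(WX)=a(W'X)$ for all $X\in\Sigma^*$. This relation is preserved when the same word is appended to $W$ and $W'$.

We write $C\xrightarrow{T}C'$ if a finite sequence of moves goes from $C$ to $C'$ and reads exactly $T$. The last mode may be silent. A word $W\in\WW$ \emph{leads to} the mode $m$ if $\sigma_0\#\xrightarrow{W}m\alpha$ for some $\alpha$. For modes $m,m'$ and a state $\sigma$, set
\begin{align*}
\PP(m,\sigma)&=\{T: m\xrightarrow{T}\sigma\},\\
\RR(m,m')&=\{T: m\xrightarrow{T}m'\gamma\text{ for some }\gamma\in\Gamma^*\},
\end{align*}
and let $\RR(m)$ be the union of the sets $\RR(m,m')$. Both kinds of computation start from a single stack symbol. The first kind empties the stack and the second does not. Either can be carried out on top of any further stack contents.

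It follows that $\RR(m,m')\RR(m',m'')\subset\RR(m,m'')$. Moreover, if $W$ leads to $m$, then $WT$ leads to $m'$ for every $T\in\RR(m,m')$, and
\begin{equation}\label{swap}
WV\sim WV'\qquad\text{for all }V,V'\in\PP(m,\sigma),
\end{equation}
because $WV$ and $WV'$ reach the same configuration.

We call $m$ \emph{bounded} if all the words in all the sets $\PP(m,\sigma)$ have length less than $\ell$.

\bigskip

\noindent{\it Pumping and factorization}.
The next two lemmas are standard (compare \cite{HU,Stearns}). We prove them in order to fix the constants.

\begin{lem}\label{pump}
If $\PP(m,\sigma)$ contains a word of length $n\ge\ell$, then there is an integer $e$ with $1\le e<\ell$ such that it contains words of all the lengths $n+ie$, $i\ge-1$. In particular, if $m$ is not bounded, some $\PP(m,\sigma)$ contains words $V,V'$ with $|V|<\ell$ and $0<|V'|-|V|<\ell$.
\end{lem}

\begin{proof}
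Splitting off the first move gives the usual grammar for these languages. Its variables are the $s$ pairs $(m,\sigma)$, and the right side of each rule has at most one digit and at most two variables. A derivation is therefore a binary tree whose nodes are labelled by variables and produce at most one digit each.

Take a smallest derivation tree of the given word. It has at least $2^{s+1}$ nodes, so a longest branch has more than $s+1$ nodes. Two of the last $s+1$ nodes of this branch have the same label. The subtree at the upper one has fewer than $\ell$ nodes. The part of the tree between the two nodes thus produces $e<\ell$ digits, and $e\ge1$ by minimality. This part can be deleted or repeated. For the last assertion, choose $n\ge\ell$ minimal.
\end{proof}

\begin{lem}\label{fact}
Let $h,J\ge1$, and let $W\in\WW$ have length $2hJ$. At least one of the following holds.
\begin{itemize}
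\item[(A)] $W$ has a prefix $W_0T$, where $W_0\in\WW$ leads to a mode $m$, $T$ lies in some $\PP(m,\sigma)$, and $|T|\ge h$.
\item[(B)] $W=W_0T_1\cdots T_J$, and there are modes $m_0,\ldots,m_J$ such that $W_0\in\WW$ leads to $m_0$, $T_i\in\RR(m_{i-1},m_i)$, and $|T_i|\ge h$ for $1\le i\le J$.
\end{itemize}
\end{lem}

In case (B) we write $W_i=W_0T_1\cdots T_i$. This word leads to $m_i$.

\begin{proof}
Consider the computation on $W$. Call an instant \emph{low} if the stack is never shorter afterwards. The first and last instants are low. The word read between two low instants, with modes $m$ and $m'$, lies in $\RR(m,m')$.

Between two consecutive low instants there is either a single move, or a move that lengthens the stack followed by a computation that removes the new top symbol. Such a computation starts after the first digit has been read, since the initial mode is reading. If (A) fails, at most $h$ digits are therefore read between consecutive low instants. For $0\le i<J$, we can then choose a low instant at which the number of digits read lies in $[2hi+1,2hi+h]$. Cutting $W$ at these instants gives (B).
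\end{proof}

\section{Proof of the upper bounds}\label{proofs}

As in \cite{AC}, we combine repetitions in the digits with a limit on how long the digits can remain periodic. In \cite{AC} this limit comes from the finiteness of the kernel, which is no longer available. We replace it by the following lemma, which says that a difference hidden deep in the stack can be observed at a set of lengths with bounded gaps. Related pumping arguments are used to detect non-regularity by Stearns \cite{Stearns} and by Jan\v car and \v S\'\i ma \cite{JS}.

\begin{lem}\label{key}
Let $W,W'\in\WW$ lead to the same mode $m$, and let $T\in\RR(m)$ with $|T|\ge\ell$. Assume that $WT\not\sim W'T$. Then $m$ is not bounded, and for every large integer $N$ there is a word $X$ with
$$N\le|X|<N+\ell\qquad\text{and}\qquad a(WX)\ne a(W'X).$$
\end{lem}

\begin{proof}
Let $m\alpha$ and $m\alpha'$ be configurations reached by $W$ and $W'$. Choose $Z$ with $a(WTZ)\ne a(W'TZ)$. By determinism, the computations from $m\alpha$ and $m\alpha'$ on $TZ$ make the same moves until $\alpha$ and $\alpha'$ are uncovered. The outputs differ, so this does happen, say in the state $\sigma$. Hence $TZ=VY$ with $V\in\PP(m,\sigma)$, and $|V|\ge|T|\ge\ell$ because $T\in\RR(m)$. In particular $m$ is not bounded.

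By \eqref{swap}, we have $a(WV'Y)\ne a(W'V'Y)$ for every $V'\in\PP(m,\sigma)$. If $N\ge|VY|$, Lemma \ref{pump} provides such a word with $N\le|V'Y|<N+\ell$.
\end{proof}

The transcendence proof in \cite{ACL} rests on the existence of two equivalent words. We need a bound for them.

\begin{lem}\label{pair}
There are integers $1\le u<u'\le2^\lambda$ whose base-$k$ expansions are equivalent.
\end{lem}

\begin{proof}
The first move has at most $|Q|(1+|\Gamma|)\le2s$ possible results. If $k\ge2s+2$, two of the digits $1,\ldots,2s+1$ are therefore equivalent.

Assume now that $k\le2s+1$. Apply Lemma \ref{fact}, with $h=\ell$ and $J=s+1$, to any word of $\WW$ of length $2\ell(s+1)\le\ell^2$. In case (A), Lemma \ref{pump} and \eqref{swap} show that $W_0T$ is equivalent to a shorter word. In case (B), we have $m_i=m_j$ for some $i<j\le s$. If this mode is bounded, then $W_iT_{j+1}\sim W_jT_{j+1}$ by Lemma \ref{key}. Otherwise $W_iV\sim W_iV'$, with $V,V'$ as in Lemma \ref{pump}. In every case we obtain two distinct equivalent words of length at most $2\ell^2$, and $k^{2\ell^2}\le2^{2(s+1)\ell^2}\le2^\lambda$.
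\end{proof}

The next lemma restricts the periods that the machine can keep track of by iterating a loop.

\begin{lem}\label{period}
Let $W\in\WW$ lead to $m$, and let $Z\in\RR(m,m)$. If the words $WZ^i$, $i\ge1$, lie in finitely many equivalence classes, then $WZ^{i+|Q|!}\sim WZ^i$ for all large $i$.
\end{lem}

\begin{proof}
There are $i_0$ and $\pi\ge1$ with $WZ^{i+\pi}\sim WZ^i$ for all $i\ge i_0$. There are also $\alpha,\gamma\in\Gamma^*$ such that $WZ^i$ reaches $m\gamma^i\alpha$ for every $i$. We may assume that $\gamma\ne\varepsilon$. Fix a word $X$, put $f(i)=a(WZ^iX)$, and consider the computation from $m\gamma^i\alpha$ on $X$.

If for some $i$ it does not uncover $\alpha$, then $f$ is constant from that $i$ on. Otherwise, let $\sigma_i$ be the state, and $X_i$ the unread suffix of $X$, when $\alpha$ is first uncovered. The pair $(\sigma_i,X_i)$ determines $f(i)$. It also determines $(\sigma_{i+1},X_{i+1})$, which is obtained by removing one more copy of $\gamma$. Since $X_{i+1}$ is a suffix of $X_i$, the word $X_i$ is eventually constant. Then $\sigma_i$ is eventually periodic, with a period at most $|Q|$.

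In both cases $f(i+|Q|!)=f(i)$ for large $i$. As $f$ has period $\pi$ from $i_0$ on, this equality holds for all $i\ge i_0$. The integer $i_0$ does not depend on $X$, so the lemma follows.
\end{proof}

We now translate good rational approximations to $\xi=\sum_{n\ge1}a_nb^{-n}$ into a property of short words.

\begin{lem}\label{approx}
Assume that $\mu(\xi)>k^{\ell^{27}}$. Then there are an integer $r$ coprime to $k$, with $1\le r<2^\lambda$, and infinitely many integers $N$, such that the following hold for all $W,W'\in\WW$ of length at most $L$.
\begin{itemize}
\item[(a)] If $[W]\equiv[W']\pmod r$, then $a(WX)=a(W'X)$ whenever $N\le|X|<N+\ell$.
\item[(b)] If $W\sim W'$, then $[W]\equiv[W']\pmod r$.
\item[(c)] If $[W]\equiv[W']\pmod r$ and both words lead to the mode $m$, then $WT\sim W'T$ for all $T\in\RR(m)$ with $|T|\ge\ell$.
\end{itemize}
\end{lem}

\begin{proof}
The number $\xi$ is irrational. Take a fraction $p/q$, with $q>b$, such that $\eta=\xi-p/q$ satisfies $|\eta|<q^{-k^{\ell^{27}}}$. Define $N_0$, $N$ and $K$ by
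$$b^{k^{N_0-1}}<q\le b^{k^{N_0}},\qquad N=N_0+\lambda,\qquad K=k^{N+\ell+L}.$$
Since $k^{1+\lambda+\ell+L}+1\le k^{\ell^{27}}$, we have $b^K|\eta|<1/q$.

Let $I=[0,1)$ if $\eta>0$, and $I=(0,1]$ if $\eta<0$. For $n\ge1$, let $\rho_n\in I$ be congruent to $b^{n-1}p/q$ modulo $1$, and put $a'_n=b\rho_n-\rho_{n+1}$. For $n\le K$, the number $\{b^{n-1}\xi\}-b^{n-1}\eta$ is a multiple of $1/q$, and it lies in $I$ because $|b^{n-1}\eta|<1/q$. It is therefore equal to $\rho_n$. Consequently
$$a'_n=a_n\qquad(1\le n<K).$$

If $\rho_n=\rho_{n'}$, then $a'_{n+i}=a'_{n'+i}$ for all $i\ge0$. Conversely, suppose that these equalities hold for $0\le i<k^{N_0}$. Then $|\rho_n-\rho_{n'}|<b^{-k^{N_0}}\le1/q$, so $\rho_n=\rho_{n'}$.

The sequence $(\rho_n)$ is an orbit of a self-map of a finite set. Hence there are $n_0,\pi\ge1$ such that, for $n\ne n'$, we have $\rho_n=\rho_{n'}$ exactly when $n,n'\ge n_0$ and $\pi$ divides $n-n'$. With $u,u'$ as in Lemma \ref{pair}, the blocks of $k^{N_0}$ digits that start at the positions $uk^{N_0}$ and $u'k^{N_0}$ are equal, and they end before $K$. Thus
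$$n_0\le uk^{N_0}\le k^N\qquad\text{and}\qquad\pi\mid(u'-u)k^{N_0}.$$
Every prime occurs in $u'-u$ with an exponent less than $\lambda$. We can therefore write $\pi=r\pi'$, where $r$ divides $u'-u$ and is coprime to $k$, and $\pi'$ divides $k^N$. For all $j\ge N$ and $n,n'\ge1$, we obtain
$$\rho_{nk^j}=\rho_{n'k^j}\iff n\equiv n'\pmod r.$$
This gives (a) and (b), since $[WX]<K$ when $|W|\le L$ and $|X|<N+\ell$.

The denominator $q$, and hence $N$, can be arbitrarily large, while $r$ takes finitely many values. So one value of $r$ occurs with infinitely many $N$. For this value, (c) follows from (a) and Lemma \ref{key}.
\end{proof}

The estimate $r<2^\lambda$, used with a larger value of $L$, would suffice for Theorem \ref{main}. It would however cost a third exponential in Theorem \ref{bound}. We avoid this by showing that $r$ is much smaller.

\begin{lem}\label{small}
The integer $r$ of Lemma \ref{approx} satisfies $r\le\ell^{11}$.
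\end{lem}

\begin{proof}
All congruences are modulo $r$, unless stated otherwise. For a set of words $A$, let $\overline A\subset\mathbb Z/r\mathbb Z$ be the set of residues of the integers $[T]$, $T\in A$.

\medskip

\noindent{\it Step 1: a large set of factors.}
Put $n=2\lambda s\le\ell^4$, and apply Lemma \ref{fact} with $h=\lambda$ and $J=s$. In case (B), two of the modes $m_0,\ldots,m_s$ coincide. Every word of $\WW$ of length $n$ thus has a prefix $W_0T$, where $W_0\in\WW$ leads to a mode $m$, $|T|\ge\lambda$, and $T$ belongs to $\RR(m,m)$ or to some $\PP(m,\sigma)$.

There are at most $2sn^2\le\ell^9$ choices for $|W_0|$, $|T|$, and $m$ or $(m,\sigma)$. One of them serves for a proportion at least $\ell^{-9}$ of the words. Fix it, together with one corresponding word $W_0$. Put $j=|T|$, and let $A$ be the set of all words of length $j$ in the chosen language. Then $|A|\ge\ell^{-9}k^j$. Since $k^j\ge2^\lambda>r$, each residue is taken by at most $2k^j/r$ words of length $j$. Hence
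\begin{equation}\label{dense}
|\overline A|\ge r/\ell^{10}.
\end{equation}
It suffices to prove that $|\overline A|\le\ell$.

If $A\subset\PP(m,\sigma)$, then \eqref{swap} and (b) give $|\overline A|=1$. If $A\subset\RR(m,m)$ and $m$ is bounded, Lemma \ref{key} gives $W_0TT\sim W_0T'T$ for all $T,T'\in A$. As $k$ is invertible modulo $r$, (b) again gives $|\overline A|=1$. We may thus assume that $A\subset\RR(m,m)$ and that $m$ is not bounded.

\medskip

\noindent{\it Step 2: the order of $k$ modulo $r$.}
Take $V,V'$ as in Lemma \ref{pump}, and put $e=|V'|-|V|$. For $T\in A$ we have $W_0TV\sim W_0TV'$. By (b),
$$[W_0T]\,k^{|V|}(k^e-1)\equiv[V]-[V'].$$
It follows that $(k^e-1)([T]-[T'])\equiv0$ for all $T,T'\in A$. Therefore $|\overline A|\le g$, where $g=\gcd(r,k^e-1)$, and \eqref{dense} gives $r/g\le\ell^{10}$. The powers of $k^e$ are congruent to $1$ modulo $g$, so they take at most $r/g$ values modulo $r$. The order $\nu$ of $k$ modulo $r$ thus satisfies $\nu\le er/g\le\ell^{11}$.

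\medskip

\noindent{\it Step 3: loops that act as translations.}
Fix $T_0\in A$, and set $B=\{T_0^{\nu-1}T:T\in A\}\subset\RR(m,m)$. The words of $B$ have length $j\nu$, where $\ell\le j\nu\le\ell^{15}$. The set $\overline B$ is a translate of $\overline A$, and
$$[XZ]\equiv[X]+[Z]\qquad(X\in\Sigma^*,\ Z\in B).$$

Let $G$ be the group generated by $E=\overline B\cup\{0\}$, and put $\kappa=2\ell^{10}$. We claim that the $\kappa$-fold sumset $\kappa E$ equals $G$. Kneser's addition theorem \cite[Chapter 4]{Nathanson} states that
$$|\kappa E|\ge\kappa|E+G_0|-(\kappa-1)|G_0|,$$
where $G_0$ is the stabilizer of $\kappa E$. If $\kappa E\ne G$, then $G_0$ is a proper subgroup of $G$, so $E$ meets at least two of its cosets. Then $|G_0|\le|E+G_0|/2$, and \eqref{dense} gives $|\kappa E|>\kappa|E|/2\ge r$. This is impossible, and the claim follows.

Call a product of at most $\kappa$ words of $B$ a \emph{short product}. We have shown that every word of $B^*$ has the same residue as a short product.

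\medskip

\noindent{\it Step 4: conclusion.}
We claim that for every $Y\in B^*$ there is a short product $Y'$ such that
\begin{equation}\label{short}
[Y]\equiv[Y']\qquad\text{and}\qquad W_0YZ\sim W_0Y'Z\ \text{ for all }Z\in B.
\end{equation}
This is clear for $Y=\varepsilon$. Assume it for $Y$, and let $Z_1\in B$. Choose a short product $Y''$ with $[Y'']\equiv[Y'Z_1]$. The words $W_0Y'Z_1$ and $W_0Y''$ lead to $m$ and have the same residue. Their lengths are at most $\ell^4+(\kappa+1)\ell^{15}\le L$. By the induction hypothesis and (c),
$$W_0YZ_1Z\sim W_0Y'Z_1Z\sim W_0Y''Z\qquad(Z\in B).$$
This proves \eqref{short} for $YZ_1$.

Now fix $Z\in B$. By \eqref{short}, every word $W_0Z^i$ with $i\ge1$ is equivalent to a word of length at most $L$ that has the same residue. So these words lie in finitely many classes, and by (b) any two of them that are equivalent have the same residue. Lemma \ref{period} then gives $|Q|!\,[Z]\equiv0$. This congruence has at most $|Q|!$ solutions, whence $|\overline A|=|\overline B|\le|Q|!\le\ell$.
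\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{bound}]
Assume that $\mu(\xi)>k^{\ell^{27}}=k^{2^{27(s+1)}}$, and take $r$ and $N$ as in Lemma \ref{approx}. Write $W\approx W'$ when $W\sim W'$ and $[W]\equiv[W']\pmod r$. This relation is preserved when the same word is appended to $W$ and $W'$. Put $J=sr+1$ and $n=2\ell J$. By Lemma \ref{small}, $n\le\ell^{13}\le L$.

We show that every $W\in\WW$ of length $n$ satisfies $W\approx W'$ for a shorter word $W'\in\WW$. Apply Lemma \ref{fact} with $h=\ell$. In case (A), Lemma \ref{pump} lets us replace $T$ by a shorter word of $\PP(m,\sigma)$. The result is equivalent to $W$ by \eqref{swap}, and it has the same residue by (b). In case (B), there are $0\le i<j\le sr$ with $m_i=m_j$ and $[W_i]\equiv[W_j]\pmod r$. The word $T=T_{j+1}\cdots T_J$ lies in $\RR(m_j)$ and has length at least $\ell$. By (c), $W=W_jT\approx W_iT$.

By shortening prefixes repeatedly, we see that every $W\in\WW$ satisfies $W\approx W'$ for some $W'\in\WW$ of length less than $n$. Hence (a) holds for words of any length, and in particular
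$$a_{tk^N+i}=a_{(t+r)k^N+i}\qquad(t\ge1,\ 0\le i<k^N).$$
The digits of $\xi$ are thus eventually periodic. Then $\xi$ is rational and $\mu(\xi)=1$, a contradiction.
\end{proof}

This also proves Theorem \ref{main}. For Theorem \ref{ST} we follow the method of \cite{AB11}, using a special case of the main theorem of \cite{Evertse}. Below, $|\mathbf x|_v$ is the Euclidean norm at the infinite place and the maximum norm at a finite place, and $\mathcal H$ is the corresponding absolute projective height of a vector or a linear form.

\begin{theo}[Evertse]\label{subspace}
Let $S$ be a finite set of places of $\mathbb Q$ containing the infinite one, each extended to $\overline{\mathbb Q}$, and let $0<\eta<1$. For $v\in S$, let $F_{1v},F_{2v},F_{3v}$ be linear forms in three variables with determinant $\pm1$. Assume that each form has height at most $H$ and coefficients in a number field of degree at most $n$. Then the nonzero $\mathbf x\in\mathbb Q^3$ such that
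$$\mathcal H(\mathbf x)\ge H\qquad\text{and}\qquad\prod_{v\in S}\prod_{i=1}^3\frac{|F_{iv}(\mathbf x)|_v}{|\mathbf x|_v}<\mathcal H(\mathbf x)^{-3-\eta}$$
lie in at most $c(S,\eta)\log(4n)\log\log(4n)$ planes through the origin.
\end{theo}

\begin{proof}[Proof of Theorem \ref{ST}]
We may assume that $\xi=\sum_{n\ge1}a_nb^{-n}$. This number is transcendental by \cite{ACL}. We work with $\theta=\xi/b$, which has the same exponents $w_n$. With $u,u'$ as in Lemma \ref{pair}, put
$$p_j=\lfloor b^{u'k^j}\theta\rfloor-\lfloor b^{uk^j}\theta\rfloor,\qquad\mathbf x_j=(b^{u'k^j},b^{uk^j},p_j)\qquad(j\ge1).$$
The fractional parts of $b^{u'k^j}\theta$ and $b^{uk^j}\theta$ have the same first $k^j$ digits. Hence
\begin{equation}\label{lin}
\bigl|\theta(b^{u'k^j}-b^{uk^j})-p_j\bigr|\le b^{-k^j}.
\end{equation}
Moreover $b^{k^j}\le\mathcal H(\mathbf x_j)\le2b^{u'k^j}$.

We first bound the number of these points in a plane through the origin. Suppose that the plane contains $\mathbf x_i,\mathbf x_j,\mathbf x_l$ with $i<j<l$. The cross product $(z_1,z_2,z_3)$ of $\mathbf x_i$ and $\mathbf x_j$ has $z_3\ne0$, and its coordinates are at most $2b^{2u'k^j}$ in modulus. It is orthogonal to $\mathbf x_l$. Dividing this relation by $b^{u'k^l}$ and using \eqref{lin}, we get
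$$|z_1+z_3\theta|\le6\,b^{2u'k^j-k^l}.$$
Since $\theta$ is irrational and $\mu(\theta)$ is finite, $l-j$ is bounded independently of the plane. Taking for $i$ and $j$ the two smallest indices, we see that a plane contains $O(1)$ points $\mathbf x_j$.

Now let $w>0$, and let $\beta$ be an algebraic number of degree at most $n$ with $|\theta-\beta|<H(\beta)^{-w}$. Here $H(\beta)$ is the height of its minimal polynomial, which we assume large. Let $S$ consist of the infinite place and the primes dividing $b$. Take the forms $X_1$, $X_2$, $\beta(X_1-X_2)-X_3$ at infinity, and $X_1,X_2,X_3$ at the other places. Their heights are at most $3H(\beta)$. Consider the indices $j$ with
$$H(\beta)^2\le b^{k^j}\le H(\beta)^{w/(u'+1)}.$$
There are at least $\log_kw-O(1)$ of them. The first two coordinates of $\mathbf x_j$ are $S$-units, so by \eqref{lin} the double product at $\mathbf x_j$ is at most $2b^{-k^j}\mathcal H(\mathbf x_j)^{-3}$. Theorem \ref{subspace} thus applies to all these points with $\eta=1/(2u')$. It gives $\log w\le c'\log(4n)\log\log(4n)$, where $c'$ does not depend on $n$.

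This bounds Koksma's exponent $w_n^*(\theta)$. Wirsing's inequality $w_n\le w_n^*+n-1$ (see \cite[Chapter 3]{Bugeaud}) completes the proof.
\end{proof}

\section{Two examples}\label{examples}

The first example uses the stack to count up to a large power of two.

\begin{proof}[Proof of the lower bound in Theorem \ref{bound}]
Put $n=s-4$. The machine has one state, no silent mode, and the $s$ stack symbols $\#,S,F,X_0,\ldots,X_n$. The symbol $\#$ is replaced by $S\#$ on the digit $1$, and by $F\#$ on any other digit. On the digit $0$, the other symbols are replaced according to
$$S\to X_nS,\qquad X_i\to X_{i-1}X_{i-1}\ \ (i\ge1),\qquad X_0\to\varepsilon,\qquad F\to F.$$
On a nonzero digit they are all replaced by $F$. The output is $1$ when $S$ is on top, and $0$ otherwise.

Removing $X_i$ takes exactly $2^{i+1}-1$ zeros. So the output is $1$ precisely on the words $10^{j2^{n+1}}$, $j\ge0$. Thus $\xi=\sum_{j\ge0}b^{-D^j}$ with $D=k^{2^{s-3}}$, and the partial sums of this series show that $\mu(\xi)\ge D$.
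\end{proof}

The second example starts from Goldstine's language (see \cite{Flajolet}), which consists of the words $0^{g_1}10^{g_2}1\cdots0^{g_t}1$ with $g_j\ne j$ for some $j$. We show that a nondeterministic machine can also certify the parity of the \emph{first} such $j$.

\begin{proof}[Proof of Theorem \ref{counter}]
Write the base-$k$ digits of $n\ge1$ starting from the least significant one. Let $0^{g_1}10^{g_2}1\cdots0^{g_t}1$, with $t\ge0$, be the longest prefix of this form of the word obtained. Put $g_0=0$ and $g_{t+1}=\infty$. Let $J(n)$ be the least $j\ge1$ with $g_j\ne j$. We define $a_n=1$ if $J(n)$ is odd, and $a_n=0$ otherwise.

Let $c\in\{0,1\}$. We claim that $a_n=c$ if and only if there is an index $j\equiv c\pmod2$, with $1\le j\le t+1$, such that
\begin{equation}\label{cert}
g_j\ne j,\qquad g_i=g_{i-1}+1\ \text{ for all }1\le i<j\text{ with }i\not\equiv c\!\!\pmod2.
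\end{equation}
If $a_n=c$, take $j=J(n)$. Conversely, \eqref{cert} implies that $J=J(n)\le j$. If $J\not\equiv c\pmod2$, then $J<j$ and $g_J=g_{J-1}+1=J$, which is false. This proves the claim.

The equalities in \eqref{cert} concern disjoint pairs of adjacent blocks. These pairs cover the first $j-1$ blocks, except that for $c=0$ the first block stands alone and is checked by the finite control. A nondeterministic pushdown automaton checks each pair on the top of its stack, pushing the zeros of one block and removing them while it reads the other. After each check it adds one marker to the stack for every block just read. When it guesses that block $j$ begins, the stack holds $j-1$ markers. It uses them to check that the remaining input does not begin with $0^j1$. Context-free languages are closed under reversal and under intersection with regular languages, so the sequence $(a_n)$ is $k$-context-free.

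Now put $t_j=j(j+3)/2$ and $\omega_j=\sum_{i=1}^jk^{t_i-1}$, so that $0<\omega_j<k^{t_j}$ for $j\ge1$. We have $J(n)>j$ if and only if $n\equiv\omega_j\pmod{k^{t_j}}$. Since $a_n=\sum_{j=0}^{J(n)-1}(-1)^j$, we obtain
$$\xi:=\sum_{n\ge1}\frac{a_n}{b^n}=\frac1{b-1}+\sum_{j\ge1}(-1)^j\,\frac{b^{k^{t_j}-\omega_j}}{b^{k^{t_j}}-1}.$$
The $j$-th fraction is the sum of $b^{-n}$ over the integers $n$ with $J(n)>j$, so these fractions decrease strictly. The partial sum up to $j$ can be written $p_j/q_j$ with $q_j=b^{k^{t_j}}-1$. As $\omega_{j+1}>k^{t_j+j+1}$, it satisfies
$$0<\left|\xi-\frac{p_j}{q_j}\right|<2b^{-\omega_{j+1}}\le b^{-k^{t_j+j+1}}<q_j^{-k^{j+1}}.$$
Hence $\xi$ is a Liouville number.
\end{proof}

\section{Concluding remarks}\label{remarks}

The second exponential in Theorem \ref{bound} is the price of the stack. For finite automata the bound of \cite{AC}, which is simply exponential in its parameters, remains the more appropriate one. We have not tried to optimize the constant $27$.

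Two questions remain open. The first is whether the numbers in Theorem \ref{ST} are all $S$-numbers. This would be the analogue for pushdown automata of Becker's conjecture, recorded in \cite{AC}. Our bound for $w_n(\xi)$ does not give it.

The second concerns the machines that lie between those of Theorems \ref{main} and \ref{counter}. These include unambiguous pushdown automata, and deterministic ones that read $n$ from its least significant digit. Our proof does not cover them, because Lemmas \ref{key} and \ref{pair} use determinism in the usual direction of reading. We do not know whether they can generate a Liouville number.

\end{document}
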